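\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\LL}{\mathfrak L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{\textbf{Supertraces, Twining Characters, and a Short Proof of the
Orbit Lie Superalgebra Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g$ be a symmetrizable generalized Kac-Moody superalgebra and let $\sigma$ be
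a diagram automorphism of finite order. A theorem of Kang and Kwon identifies the
traces of $\sigma$ on the weight spaces of Verma modules, and of irreducible modules
with dominant integral highest weight, with weight multiplicities for the orbit Lie
superalgebra. We prove it by induction on the height, using the Casimir operator and an
elementary inequality for weights. The proof needs no character formula, no folded
Weyl group, and no Weyl group symmetry of twining characters. It also supplies a
sign which is missing from the original statement. In addition, we give a short
derivation of the supertrace formula of Kang and Kwon for graded Lie superalgebras.
\end{abstract}

\section{Introduction}

A symmetry $\sigma$ of a Dynkin diagram acts on each irreducible module $V(\Lambda)$
whose highest weight it fixes. Its graded trace $\ch_\sigma V(\Lambda)$ is called a
{\it twining character}, or a {\it generalized character}. In \cite{J},
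J. C. Jantzen found that in finite type this is an ordinary character of another Lie
algebra, now called the {\it orbit Lie algebra}. The result was extended to
Kac-Moody algebras under a linking condition by J. Fuchs, B. Schellekens and
C. Schweigert (\cite{FSS}), and to all symmetrizable generalized Kac-Moody algebras by
J. Fuchs, U. Ray and C. Schweigert (\cite{FRS}).

In \cite{KK}, S.-J. Kang and J.-H. Kwon obtained two principal results on Lie
superalgebras. One is a {\it supertrace formula} for graded Lie superalgebras with a
group action (\cite[Theorem 2.4]{KK}), which extends \cite{KacK} and \cite{Ka}.
The other, which has by far the longer proof, is the twining character theorem for
generalized Kac-Moody superalgebras (\cite[Theorem 9.3, Corollary 9.4]{KK}).

The proofs of the twining character theorem in \cite{FSS}, \cite{FRS} and \cite{KK}
evaluate both sides. They embed the Weyl group of the orbit algebra in that of $\g$
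and lift its generators to operators commuting with $\sigma$. They then show that the
twining character is invariant and the twining denominator is skew-invariant,
determine the dominant terms of the numerator with their coefficients, and compare the
outcome with the Weyl-Kac-Borcherds formula. Later proofs, for various classes of Lie
algebras and groups, rest on Kostant's homology formula (\cite{N}), the path model
(\cite{NS}), canonical bases (\cite{KLP}), or the geometric Satake equivalence
(\cite{Hg}, \cite{Hp}).

In this paper, we show that the two sides agree without evaluating either of them,
so that none of the steps just listed is needed. On each side, the Casimir operator
confines the numerator to a quadric, while an inequality keeps every weight of
$V(\Lambda)$ except $\Lambda$ off this quadric. Thus the denominator determines all
the characters. The main observation is that the same two facts also determine the
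denominator from its restrictions to single $\sigma$-orbits. Indeed, the denominator
does not depend on $\Lambda$, so we may choose $\Lambda$ to suit the coefficient under
consideration. We choose it so that the corresponding coefficients of the numerator
and of the character {\it both} vanish (Lemma \ref{test}).

The other ingredients are known. Proposition \ref{casimir} is Kac's Casimir argument
(\cite[\S 9.8]{K90}), whose twining version appears in \cite{FSS}, \cite{FRS} and
\cite{KK}. Lemma \ref{ineq} is a variant of \cite[Proposition 11.4]{K90}, and
single-orbit computations like Lemma \ref{orbit} occur in \cite[Lemma 3.6]{FRS} and
\cite[Proposition 9.1]{KK}. We prove all three. The use of the Casimir operator to
determine multiplicities recursively goes back to Freudenthal and Peterson (see the
exercises to \cite[Chapter 11]{K90}). Support conditions have also been used to
identify denominators by T. Tanisaki (\cite{T}, together with skew-invariance) and by
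H. Aoki and H. Kawanoue (\cite{AK}).

Section 2 contains the proof of the supertrace formula (Theorem \ref{supertrace}) and is
independent of the rest. It starts from the Euler-Poincar\'e principle, as in
\cite{KK}, and only shortens the computation. In Section 3, we state the three standard
facts that we assume about generalized Kac-Moody superalgebras, none of which involves
$\sigma$, and prove the inequality for weights. Section 4 defines the orbit Lie
superalgebra. In Section 5, we prove the twining character theorem
(Theorem \ref{main}) for countable index sets and arbitrary charges and colorings,
with no linking condition. Our statement contains an explicit sign. Without it the
identity in \cite{KK} can fail, as an example at the end of the paper shows.

\section{The Supertrace Formula for Graded Lie Superalgebras}

We work over $\mathbb C$. A {\it coloring map} on an abelian group $\A$ is a
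bimultiplicative map $\theta:\A\times\A\to\mathbb C^\times$ with
$\theta(a,b)\theta(b,a)=1$. A {\it $\theta$-colored Lie superalgebra} is an
$\A$-graded algebra satisfying the axioms of a Lie superalgebra with $\theta$ in place
of the usual sign. An element of degree $a$ is {\it even} or {\it odd} according as
$\psi(a)=\theta(a,a)$ is $1$ or $-1$. On a space of degree $a$ we put
$\str=\psi(a)\tr$ and $\sdim=\psi(a)\dim$.

Let $\A$ be countable, and let $\Gamma$ be a countable abelian semigroup such that each
element of $\Gamma\times\A$ has only finitely many expressions as a sum of elements of
$\Gamma\times\A$. This makes all the formal series below well defined. Let
$\LL=\bigoplus_{\gamma\in\Gamma\times\A}\LL_\gamma$ be a graded $\theta$-colored Lie
superalgebra with $\dim\LL_\gamma<\infty$, and let a group $G$ act on it by
automorphisms preserving each $\LL_\gamma$. The homology $H_*(\LL)$ is that of the
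standard complex $\Lambda(\LL_{\rm even})\otimes S(\LL_{\rm odd})$. For $g\in G$, set
\[
t_g(\gamma)=\sum_{k\ge1}(-1)^{k+1}\str(g|H_k(\LL)_\gamma),\qquad
W_g(\tau)=\sum_{s}\frac{(|s|-1)!}{s!}\prod_\gamma t_g(\gamma)^{s_\gamma}.
\]
Here $s=(s_\gamma)$ runs over the finitely supported families of nonnegative integers
with $\sum s_\gamma\gamma=\tau$, and $|s|=\sum s_\gamma$, $s!=\prod s_\gamma!$.
By the multinomial theorem, $W_g(\tau)$ is the coefficient of $E^\tau$ in
$-\log(1-\sum t_g(\gamma)E^\gamma)$, where $E^\gamma E^{\gamma'}=E^{\gamma+\gamma'}$.

\begin{thm}[\cite{KK}]\label{supertrace}
Let $\mu$ be the M\"obius function. For $g\in G$ and $\gamma\in\Gamma\times\A$,
\[
\str(g|\LL_\gamma)=\sum_{d\ge1,\ d\tau=\gamma}\frac{\mu(d)}{d}\,W_{g^d}(\tau).
\]
\end{thm}

\begin{proof}
Choose a basis of each $\LL_\gamma$ in which $g$ is triangular. For a basis vector $b$,
let $\gamma_b$, $\psi_b$ and $z_b$ be its degree, its sign and the corresponding diagonal
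entry of $g$. Then $g^d$ is triangular on the monomials of the standard complex, in which
an even $b$ occurs at most once and an odd $b$ arbitrarily often. The Euler-Poincar\'e
principle therefore gives
\[
1-\sum_\gamma t_{g^d}(\gamma)E^\gamma=\prod_b(1-z_b^dE^{\gamma_b})^{\psi_b}.
\]
Apply $-\log$, substitute $E^\gamma\mapsto E^{d\gamma}$, multiply by $\mu(d)/d$, and sum
over $d$. Since
$-\sum_d\frac{\mu(d)}d\log(1-y^d)=\sum_n\frac{y^n}n\sum_{d|n}\mu(d)=y$, the result is
\[
\sum_{d,\tau}\frac{\mu(d)}dW_{g^d}(\tau)E^{d\tau}
=\sum_b\psi_bz_bE^{\gamma_b}=\sum_\gamma\str(g|\LL_\gamma)E^\gamma.\qedhere
\]
\end{proof}

\section{Generalized Kac-Moody Superalgebras and an Inequality for Weights}

Let $I$ be a countable set. A {\it symmetrizable Borcherds-Cartan datum} consists of a
real matrix $(a_{ij})_{i,j\in I}$, positive integers $m_i$ (the {\it charge}), and complex
numbers $\theta_{ij}$ with $\theta_{ij}\theta_{ji}=1$ (the {\it coloring}), subject to the
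following conditions.
\begin{itemize}
\item Each $i$ is {\it real} ($a_{ii}=2$) or {\it imaginary} ($a_{ii}\le0$), and
$a_{ij}\le0$ for $i\ne j$.
\item There are numbers $s_i>0$ with $s_ia_{ij}=s_ja_{ji}$.
\item If $i$ is real, then $m_i=1$ and $a_{ij}\in\Z$ for all $j$. If moreover $i$ is
{\it odd} ($\theta_{ii}=-1$), then $a_{ij}\in2\Z$ for all $j$.
\end{itemize}
Let $\h$ have basis $\{h_i,d_i\}_{i\in I}$, and define $\alpha_j\in\h^*$ by
$\alpha_j(h_i)=a_{ij}$, $\alpha_j(d_i)=\delta_{ij}$. The lattice $Q=\bigoplus\Z\alpha_i$
has the coloring map $\theta(\alpha_i,\alpha_j)=\theta_{ij}$. The {\it generalized
Kac-Moody superalgebra} $\g$ is the $\theta$-colored Lie superalgebra generated by $\h$
in degree $0$ and $e_{ik},f_{ik}$ ($i\in I$, $1\le k\le m_i$) in degrees $\pm\alpha_i$,
with the relations
\begin{gather*}
[\h,\h]=0,\qquad [e_{ik},f_{jl}]=\delta_{ij}\delta_{kl}h_i,\\
[h,e_{ik}]=\alpha_i(h)e_{ik},\qquad [h,f_{ik}]=-\alpha_i(h)f_{ik}\qquad(h\in\h),
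\end{gather*}
the Serre relations
\begin{equation}\label{serre}
(\operatorname{ad}f_{ik})^{1-a_{ij}}f_{jl}=0\ \ (i\text{ real},\ j\ne i),\qquad
[f_{ik},f_{jl}]=0\ \ (a_{ij}=0),
\end{equation}
and the same Serre relations for the $e_{ik}$. We also allow $\h$ to be enlarged and the
$\alpha_i$ to be extended to it. This changes neither the subalgebras $\g^+$, $\g^-$
generated by the $e_{ik}$, respectively the $f_{ik}$, nor the weight multiplicities of
the modules below.

Let $M(\Lambda)$ be the Verma module of highest weight $\Lambda\in\h^*$ and $V(\Lambda)$
its irreducible quotient. We write $\Lambda\in P^+$ if $\Lambda(h_i)\ge0$ for all $i$,
$\Lambda(h_i)\in\Z$ for real $i$, and $\Lambda(h_i)\in2\Z$ for real odd $i$.

Put $Q^+=\sum\Z_{\ge0}\alpha_i$, and write $\gamma\le\beta$ if $\beta-\gamma\in Q^+$.
An element $\beta=\sum n_i\alpha_i$ of $Q^+$ has {\it height} $\sum n_i$ and {\it support}
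$\supp\beta=\{i\mid n_i\ne0\}$. For $\lambda\in\h^*$, set
$(\lambda|\beta)=\sum n_is_i\lambda(h_i)$; this pairing is symmetric on $Q^+$.
Take $\rho\in\h^*$ with $\rho(h_i)=a_{ii}/2$ and $\rho(d_i)=0$, and define
\begin{equation}\label{qr}
q_\Lambda(\beta)=2(\Lambda+\rho|\beta)-(\beta|\beta),\qquad
r(\beta)=2\sum_{i\ \rm real}n_is_i.
\end{equation}

We assume the following standard facts. See \cite{K90} for Lie algebras, \cite{K78},
\cite{Mi}, \cite{R95} and \cite[Chapter 2]{R06} for superalgebras, and \cite{S} for the
reduction of arbitrary colorings to the usual one.
\begin{enumerate}
\item[(F1)] {\it Triangular decomposition.} We have $\g=\g^-\oplus\h\oplus\g^+$, the
relations \eqref{serre} are defining relations for $\g^-$, and the
Poincar\'e-Birkhoff-Witt (PBW) theorem holds.
\item[(F2)] {\it Reflection of weights.} If $\Lambda\in P^+$, $i$ is real, and $\lambda$ is
a weight of $V(\Lambda)$, then so is $\lambda-\lambda(h_i)\alpha_i$.
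\item[(F3)] {\it The Casimir operator}, shifted by a scalar. Fix $\Lambda\in\h^*$. Every
$\g$-module $X=\bigoplus_{\beta\in Q^+}X_{\Lambda-\beta}$ with finite dimensional weight
spaces has a $\g$-endomorphism $\Omega$ which acts as $-q_\Lambda(\beta)$ on the vectors
of $X_{\Lambda-\beta}$ killed by $\g^+$. It commutes with all homomorphisms between such
modules.
\end{enumerate}
Write $U=U(\g^-)$. For $J\subset I$, let $\g_J^-$ be the subalgebra generated by the
$f_{jk}$ with $j\in J$. By (F1), it depends only on the datum restricted to $J$, and
$U(\g^-_J)$ is the sum of the $U_{-\beta}$ with $\supp\beta\subset J$.

\begin{lem}\label{ineq}
Let $\Lambda\in P^+$, and let $\Lambda-\beta$ be a weight of $V(\Lambda)$. Then
$q_\Lambda(\beta)\ge r(\beta)$. If $\beta\ne0$, then also $q_\Lambda(\beta)>0$.
\end{lem}

\begin{proof}
For $\beta=\sum n_i\alpha_i$, we have
\begin{equation}\label{expand}
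q_\Lambda(\beta)-r(\beta)=\sum_{i\ \rm real}n_i(2\Lambda-\beta|\alpha_i)
+\sum_{i\ \rm imaginary}n_i\bigl(2\Lambda-(\beta-\alpha_i)\big|\alpha_i\bigr).
\end{equation}
If $i\in\supp\beta$ is imaginary, then $\beta-\alpha_i\in Q^+$ and so
$(\beta-\alpha_i|\alpha_i)\le0$. Thus the $i$-th term is at least
$2n_i(\Lambda|\alpha_i)\ge0$. This proves the first assertion when
$(\Lambda-\beta)(h_i)\ge0$ for all real $i$. Otherwise $p=(\beta-\Lambda)(h_i)>0$ for some
real $i$, and $\Lambda-(\beta-p\alpha_i)$ is a weight by (F2). Replacing $\beta$ by
$\beta-p\alpha_i$ lowers both $q_\Lambda$ and $r$ by $2ps_i$, so the assertion follows by
induction on the height.

For the second assertion we may assume $r(\beta)=0$, so that $\supp\beta$ is imaginary.
Some $f_{ik}$ with $i\in\supp\beta$ does not kill the highest weight vector. By
irreducibility $\Lambda(h_i)>0$, and the $i$-th term of \eqref{expand} is positive.
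\end{proof}

\section{Diagram Automorphisms and Orbit Lie Superalgebras}

\begin{df}
A {\it diagram automorphism} is a permutation $\sigma$ of $I$ of finite order with
$a_{\sigma i,\sigma j}=a_{ij}$, $m_{\sigma i}=m_i$ and $\theta_{\sigma i,\sigma j}=\theta_{ij}$.
\end{df}

It acts on $\g$ and $U(\g)$ by permuting the index $i$ of $e_{ik},f_{ik},h_i,d_i$, and on
$\h^*$ so that $\sigma\alpha_i=\alpha_{\sigma i}$. The weights which it fixes are called
{\it symmetric}. After averaging over the powers of $\sigma$, we may assume
$s_{\sigma i}=s_i$. If $\Lambda$ is symmetric, then $\sigma$ acts on $M(\Lambda)\cong U$ and
preserves its maximal proper submodule, so it acts on $V(\Lambda)$. For either module $X$,
we put $\ch_\sigma X=\sum_{\lambda\ \rm symmetric}\tr(\sigma|X_\lambda)e^\lambda$.

\begin{rem}
The definition in \cite{KK} mentions only the invariance of the $\theta_{ii}$. The
invariance of all $\theta_{ij}$ is implicit there, because $\sigma$ is made to act on
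$U(\g)$, where $f_{j1}e_{i1}=\theta_{ij}e_{i1}f_{j1}\ne0$ for $i\ne j$. For ordinary Lie
superalgebras the two conditions coincide.
\end{rem}

Let $\widehat I$ be a set of representatives of the $\sigma$-orbits in $I$. For
$i\in\widehat I$, let $[i]$ be its orbit and $N_i$ the size of $[i]$, and set
\begin{gather*}
\beta_i=\sum_{j\in[i]}\alpha_j,\qquad \epsilon_i=1-\sum_{j\in[i],\,j\ne i}a_{ij},\\
\breve I=\{i\in\widehat I\mid \epsilon_i=1,\text{ or $i$ is real and }\epsilon_i=2\}.
\end{gather*}
The symmetric elements of $Q^+$ form the monoid
$Q^+_\sigma=\bigoplus_{i\in\widehat I}\Z_{\ge0}\beta_i$. Let $\widehat\h$ have basis
$\{\widehat h_i,\widehat d_i\}_{i\in\widehat I}$. Define a linear isomorphism $\phi$ from
the symmetric weights onto $\widehat\h^*$ by
\[
\phi(\lambda)(\widehat h_i)=\lambda(h_i),\qquad
\phi(\lambda)(\widehat d_i)=\epsilon_i^{-1}\lambda(d_i).
\]
For $i,j\in\breve I$, put $\widehat\alpha_j=\phi(\epsilon_j\beta_j)$,
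$\widehat a_{ij}=\widehat\alpha_j(\widehat h_i)=\epsilon_j\sum_{l\in[j]}a_{il}$ and
$\widehat s_i=\epsilon_iN_is_i$. Then $\widehat a_{ii}=a_{ii}$, and
$\widehat s_i\widehat a_{ij}=(\epsilon_j\beta_j|\epsilon_i\beta_i)$ is symmetric in $i,j$.
Hence $(\widehat a_{ij},m_i,\theta_{ij})_{i,j\in\breve I}$ is a symmetrizable
Borcherds-Cartan datum.

\begin{df}
The {\it orbit Lie superalgebra} $\breve\g$ is the generalized Kac-Moody superalgebra of
this datum, with Cartan subalgebra $\widehat\h$ and simple roots $\widehat\alpha_i$
($i\in\breve I$). We write $\breve U$, $\breve M$, $\breve V$, $\breve q$, $\breve r$ for the
objects attached to it as in Section 3.
\end{df}

For symmetric $\lambda$ we have $(\phi(\lambda)|\widehat\alpha_i)=(\lambda|\epsilon_i\beta_i)$,
and $\phi(\rho)(\widehat h_i)=\widehat a_{ii}/2$. So for symmetric $\Lambda$,
\begin{equation}\label{same}
\breve q_{\phi(\Lambda)}(\phi(\beta))=q_\Lambda(\beta),\quad
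\breve r(\phi(\beta))=r(\beta)\qquad
\Bigl(\beta\in\sum_{i\in\breve I}\Z_{\ge0}\,\epsilon_i\beta_i\Bigr).
\end{equation}
If also $\Lambda\in P^+$, then $\phi(\Lambda)$ is dominant integral for $\breve\g$.

Finally, define
\begin{equation}\label{eta}
\eta_i=\prod_{l=1}^{N_i-1}\theta_{\sigma^li,\,i},\qquad
\eta\Bigl(\sum_{i\in\widehat I} n_i\beta_i\Bigr)=\prod_{i\in\widehat I}\eta_i^{n_i}.
\end{equation}
The factors of $\eta_i$ indexed by $l$ and $N_i-l$ are mutually inverse. Thus
$\eta_i=\pm1$, and $\eta_i=1$ if $N_i$ is odd.

\section{Twining Characters of Highest Weight Modules}

We use formal series $f=\sum_{\beta\in Q^+_\sigma}f[\beta]x^\beta$. For symmetric
$\Lambda\in P^+$, define four such series, each with constant term $1$, by
\begin{align*}
u[\beta]&=\tr(\sigma|U_{-\beta}),&
v_\Lambda[\beta]&=\tr(\sigma|V(\Lambda)_{\Lambda-\beta}),\\
\breve u[\beta]&=\eta(\beta)\dim\breve U_{-\phi(\beta)},&
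\breve v_\Lambda[\beta]&=\eta(\beta)\dim\breve V(\phi(\Lambda))_{\phi(\Lambda-\beta)}.
\end{align*}
The {\it numerators} are $c_\Lambda=v_\Lambda/u$ and
$\breve c_\Lambda=\breve v_\Lambda/\breve u$. Note that $v_0=\breve v_0=1$. Our aim is to
show that $u=\breve u$ and $v_\Lambda=\breve v_\Lambda$.

Lemma \ref{ineq} for $\g$ and for $\breve\g$, together with \eqref{same}, shows that for
$\beta\ne0$,
\begin{equation}\label{vanish}
v_\Lambda[\beta]=\breve v_\Lambda[\beta]=0\qquad
\text{if }\ q_\Lambda(\beta)=0\ \text{ or }\ q_\Lambda(\beta)<r(\beta).
\end{equation}
The numerators satisfy a complementary condition.

\begin{prop}\label{casimir}
If $q_\Lambda(\beta)\ne0$, then $c_\Lambda[\beta]=\breve c_\Lambda[\beta]=0$.
\end{prop}

\begin{proof}
Consider the modules $X$ as in (F3) which satisfy $\Omega=0$ and carry an action of
$\sigma$ compatible with that on $\g$. One of them is $V(\Lambda)$. Put
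$\chi(X)=\sum_{\gamma\in Q_\sigma^+}\tr(\sigma|X_{\Lambda-\gamma})x^\gamma$. We claim that
$(\chi(X)/u)[\beta]=0$ for all such $X$.

Let $D(X)=\{\gamma\in Q^+\mid\gamma\le\beta,\ X_{\Lambda-\gamma}\ne0\}$. The claim is clear
if $D(X)$ is empty. Otherwise we use descending induction on the least height $p$ of an
element of $D(X)$. Let $T$ be the sum of the $X_{\Lambda-\gamma}$ with $\gamma\in D(X)$ of
height $p$. It is finite dimensional, $\sigma$-stable, and killed by $\g^+$. By (F3),
$q_\Lambda(\gamma)=0$ for these $\gamma$, so $\chi(T)[\beta]=0$.

The module $Y=U(\g)\otimes_{U(\h\oplus\g^+)}T\cong U\otimes T$ has $\chi(Y)=u\,\chi(T)$, so
the claim holds for $Y$. Also $\Omega=0$ on $Y$, since $T$ generates $Y$. The natural map
$Y\to X$ commutes with $\sigma$ and is bijective in each weight $\Lambda-\gamma$ with
$\gamma\le\beta$ of height at most $p$. By induction, the claim holds for its kernel $K$ and
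its cokernel $C$. As $\chi(X)=\chi(Y)-\chi(K)+\chi(C)$, it holds for $X$.

Thus $c_\Lambda[\beta]=0$. For $\breve c_\Lambda$, apply this result to $\breve\g$ with the
identity automorphism, substitute
$x^{\widehat\alpha_i}\mapsto(\eta_ix^{\beta_i})^{\epsilon_i}$, and use \eqref{same}.
\end{proof}

Next we compare $u$ and $\breve u$ on a single orbit.

\begin{lem}\label{orbit}
For $i\in\widehat I$ and $n\ge1$, we have $u[n\beta_i]=\breve u[n\beta_i]$.
\end{lem}

\begin{proof}
Write $N=N_i$ and $u_i(t)=\sum_{n\ge0}u[n\beta_i]t^n$. By Proposition \ref{casimir} with
$\Lambda=0$, the power $t^n$ can occur in $1/u_i(t)$ only if
\[
q_0(n\beta_i)=nNs_i\bigl((1-n)a_{ii}+n(\epsilon_i-1)\bigr)
\]
vanishes. If $i\notin\breve I$, then either $a_{ii}\le0$ and $\epsilon_i>1$, or $a_{ii}=2$ and
$\epsilon_i\ge3$. In both cases $q_0(n\beta_i)>0$ for all $n\ge1$, so $u_i(t)=1$, as required.

Suppose $\epsilon_i=1$, so that $a_{jl}=0$ for distinct $j,l\in[i]$. Let $B=U_{-n\alpha_i}$.
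By PBW, the map
$b_0\otimes\dots\otimes b_{N-1}\mapsto b_0\,\sigma(b_1)\cdots\sigma^{N-1}(b_{N-1})$ identifies
$B^{\otimes N}$ with $U_{-n\beta_i}$. Since $\sigma^N=1$ on $B$, moving the last factor to
the front shows that $\sigma$ acts as $\eta_i^{n^2}=\eta_i^n$ times the cyclic shift. Its
trace is $\eta_i^n\dim B$, and $\dim B=\dim\breve U_{-n\widehat\alpha_i}$ by (F1).

Suppose finally that $i$ is real and $\epsilon_i=2$. Then each index in $[i]$ has exactly one
neighbor in $[i]$, with matrix entry $-1$. So $[i]$ is a disjoint union of diagrams $A_2$ and
its indices are even. The algebra $\g^-_{[i]}$ has a basis of even elements, consisting of
the $f_{j1}$ and one bracket $[f_{j1},f_{l1}]$ for each edge. Up to scalars, $\sigma$ permutes
each of these two families transitively. Let $F$ and $Z$ be their respective products in
$\operatorname{gr}U(\g^-_{[i]})$; both have weight $-\beta_i$. The PBW monomials which
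contribute to the trace are the $F^aZ^b$. As above $\sigma F=\eta_iF$, and
$\sigma Z=\zeta Z$ for some scalar $\zeta$. Hence $1/u_i(t)=(1-\eta_it)(1-\zeta t)$. Since
$q_0(\beta_i)\ne0$, the linear term vanishes, and $u_i(t)=1/(1-t^2)$. This is the required
series, because $\widehat\alpha_i=\phi(2\beta_i)$ is a real even simple root and
$\eta(2\beta_i)=1$.
\end{proof}

Call $\beta\in Q^+_\sigma$ {\it decomposable} if $\beta=\beta'+\beta''$ for nonzero
$\beta',\beta''\in Q_\sigma^+$ with disjoint supports such that $a_{ij}=0$ for all
$i\in\supp\beta'$ and $j\in\supp\beta''$. The following lemma is the key step.

\begin{lem}\label{test}
Let $\beta\in Q^+_\sigma$ be indecomposable with $q_0(\beta)=0$, and suppose that
$\supp\beta$ contains at least two orbits. Then there is a symmetric $\Lambda\in P^+$ such that
\[
0<q_\Lambda(\beta)<r(\beta).
\]
\end{lem}

\begin{proof}
Write $\beta=\sum n_i\alpha_i$. For each orbit $O\subset\supp\beta$, put
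$r_O=2\sum_{i\in O}n_is_i>0$. Let $\Lambda_O$ be the symmetric weight which is $1$ on the
$h_i$ with $i\in O$ and $0$ on the other basis vectors of $\h$. Since $q_0(\beta)=0$, we have
\[
q_{t\Lambda_O}(\beta)=t\,r_O,\qquad r(\beta)=\sum_{O\ \rm real}r_O.
\]
At least one of these orbits is real. Otherwise \eqref{expand} would give $q_0(\beta)>0$,
because $\supp\beta$ contains distinct indices $i,j$ with $a_{ij}<0$.

If some $O$ is imaginary, take $\Lambda=t\Lambda_O$ with $t>0$ small. If all the orbits are
real and some $O$ is even, take $\Lambda=\Lambda_O$. If all are real and odd, take
$\Lambda=2\Lambda_O$ with $r_O$ minimal.

The last choice works unless there are exactly two orbits $O,O'$ and $r_O=r_{O'}$. We rule
this out. Let $n,n'$ be the coefficients of $\beta$ on $O,O'$. By indecomposability and
$\sigma$-invariance, each $i\in O$ has a neighbor $j\in O'$, and $a_{ij}\le-2$ because $i$ is
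real and odd. Thus $\beta(h_i)\le2(n-n')$ for $i\in O$, and likewise $\beta(h_j)\le2(n'-n)$
for $j\in O'$. Hence $(\beta|\beta)\le(n-n')(r_O-r_{O'})=0$, and
$q_0(\beta)=r(\beta)-(\beta|\beta)>0$, a contradiction.
\end{proof}

We can now prove the twining character theorem.

\begin{thm}\label{main}
Let $\sigma$ be a diagram automorphism of a symmetrizable generalized Kac-Moody superalgebra
$\g$, and let $\breve\g$ be the orbit Lie superalgebra. For every symmetric weight $\Lambda$
and every $\beta\in Q^+_\sigma$,
\[
\tr(\sigma|M(\Lambda)_{\Lambda-\beta})
=\eta(\beta)\dim\breve M(\phi(\Lambda))_{\phi(\Lambda-\beta)}.
\]
If moreover $\Lambda\in P^+$, then
\[
\tr(\sigma|V(\Lambda)_{\Lambda-\beta})
=\eta(\beta)\dim\breve V(\phi(\Lambda))_{\phi(\Lambda-\beta)}.
\]
\end{thm}

\begin{proof}
We show by induction on the height of $\beta$ that $u[\beta]=\breve u[\beta]$ and that
$v_\Lambda[\beta]=\breve v_\Lambda[\beta]$ for all symmetric $\Lambda\in P^+$ at once. Let
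$\beta\ne0$. By the induction hypothesis, $c_\Lambda$ and $\breve c_\Lambda$ also agree in all
smaller heights. Comparing coefficients in $v_\Lambda=uc_\Lambda$ and
$\breve v_\Lambda=\breve u\breve c_\Lambda$, we get, for every such $\Lambda$,
\begin{equation}\label{diff}
u[\beta]-\breve u[\beta]=\bigl(v_\Lambda[\beta]-\breve v_\Lambda[\beta]\bigr)
-\bigl(c_\Lambda[\beta]-\breve c_\Lambda[\beta]\bigr).
\end{equation}

We first show that the left side is zero. If $\supp\beta$ is one orbit, this is
Lemma \ref{orbit}. If $\beta=\beta'+\beta''$ is decomposable, then by \eqref{serre} and PBW,
multiplication is a $\sigma$-equivariant isomorphism
$U_{-\beta'}\otimes U_{-\beta''}\to U_{-\beta}$. So $u[\beta]=u[\beta']u[\beta'']$, similarly
$\breve u[\beta]=\breve u[\beta']\breve u[\beta'']$, and the induction hypothesis applies. In
the remaining cases, take $\Lambda=0$ if $q_0(\beta)\ne0$, and take $\Lambda$ from
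Lemma \ref{test} if $q_0(\beta)=0$. Then $c_\Lambda[\beta]=\breve c_\Lambda[\beta]=0$ by
Proposition \ref{casimir}. Also $v_\Lambda[\beta]=\breve v_\Lambda[\beta]=0$, by
$v_0=\breve v_0=1$ or by \eqref{vanish}, respectively. So \eqref{diff} gives
$u[\beta]=\breve u[\beta]$.

Now let $\Lambda\in P^+$ be any symmetric weight. The two brackets in \eqref{diff} are equal.
The first vanishes if $q_\Lambda(\beta)=0$, by \eqref{vanish}. The second vanishes if
$q_\Lambda(\beta)\ne0$, by Proposition \ref{casimir}. Hence
$v_\Lambda[\beta]=\breve v_\Lambda[\beta]$.
\end{proof}

\begin{cor}\label{forms}
Let $\Lambda\in P^+$ be symmetric.

{\rm (a)} Suppose that $\eta_i=1$ for all $i\in\breve I$ with $\epsilon_i=1$; for example, let
$\g$ be a Lie algebra, or let $\sigma$ have odd order. Then, with
$\phi(e^\lambda)=e^{\phi(\lambda)}$,
\begin{equation}\label{printed}
\phi(\ch_\sigma V(\Lambda))=\ch\breve V(\phi(\Lambda)).
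\end{equation}

{\rm (b)} Suppose that $\g$ is an ordinary Lie superalgebra, that is, $\theta_{ij}=-1$ if $i,j$
are both odd and $\theta_{ij}=1$ otherwise. Declare highest weight vectors to be even. Then,
for every $\sigma$ and every symmetric $\lambda$,
\[
\str(\sigma|V(\Lambda)_\lambda)=\sdim\breve V(\phi(\Lambda))_{\phi(\lambda)}.
\]

The same statements hold for Verma modules with any symmetric highest weight.
\end{cor}

\begin{proof}
Both sides of the identities in Theorem \ref{main} vanish unless $\beta$ is a sum of elements
$\epsilon_i\beta_i$ with $i\in\breve I$. In (a), $\eta=1$ on these elements. In (b), we have
$\eta(\epsilon_i\beta_i)=\psi(\epsilon_i\beta_i)\psi(\widehat\alpha_i)$, since both sides equal
$\theta_{ii}^{N_i-1}$ if $\epsilon_i=1$, and both equal $1$ if $\epsilon_i=2$.
\end{proof}

\begin{rem}
In \cite[Theorem 9.3]{KK}, the identity \eqref{printed} is stated with no condition on the
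$\eta_i$, but the sign cannot be omitted. Let $I=\{1,2\}$, $a_{ij}=2\delta_{ij}$ and
$\theta_{ij}=-1$, which is the datum of $osp(1|2)\oplus osp(1|2)$. Let $\sigma$ exchange the two
indices, and let $\Lambda$ be symmetric with $\Lambda(h_i)=2$. If $w$ is the highest weight
vector, then $V(\Lambda)_{\Lambda-\alpha_1-\alpha_2}$ is the line spanned by $f_{11}f_{21}w$, and
$\sigma$ sends this vector to $f_{21}f_{11}w=-f_{11}f_{21}w$. The trace is $-1$, which is not a
dimension. Theorem \ref{main} determines every trace, and so it contains every valid instance of
\eqref{printed}. It says that \eqref{printed} holds without exception once $\phi$ is extended to
exponentials by $e^{\Lambda-\beta}\mapsto\eta(\beta)e^{\phi(\Lambda-\beta)}$.
\end{rem}

\end{document}
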